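# Exact limits on the generalized canonical partition function from Bose-Einstein condensation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Riccati equation for the internal energy defines a generalized canonical partition function with one free parameter $\beta$. Sarath and Vinodkumar argued semiclassically that for $\beta\neq0$ a harmonically trapped ideal Bose gas collapses at a temperature proportional to $|\beta|^{1/7}$, and estimated $|\beta|\lesssim10^{-13}$ J from a sodium experiment. We find the exact stability threshold for an arbitrary discrete nonnegative spectrum, and prove that it is positive for every trapped repulsive gas in two or more dimensions. We then construct the canonical ensemble of $N$ ideal bosons from the generalized one-particle function. For large $N$, any fixed $\beta\ne0$ eliminates the condensate throughout the condensed phase. A condensate of $N_0$ particles with zero-point energy $\epsilon_0$ survives only if $|\beta|$ is of the exponential order $\exp(-2\epsilon_0N_0/k_BT)$ or smaller, and this exponent is sharp. Within the ideal-gas model, the same experiment gives $|\beta|<10^{-34000}$ J. If the $N$-particle function is generalized instead, the ideal gas becomes unstable at a temperature proportional to $N^{1/4}$ and independent of $\beta$.

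## 1. Introduction

Bose-Einstein condensation (BEC) was predicted for an ideal gas and realized seventy years later in trapped alkali atoms [1, 2]. Condensates of millions of atoms soon followed [3], and tunable interactions have since allowed the ideal-gas picture to be tested directly [4].

The choice of ensemble matters for an ideal condensate, whose grand canonical fluctuations are macroscopic [5]. At fixed particle number the partition function follows from an exact recursion [6]. The recursion contains the one-particle partition function at all the temperatures $T,T/2,\dots,T/N$. A condensate is therefore sensitive to the one-particle function far below the temperature of the experiment.

Supersymmetric quantum mechanics suggests a modification of this function. Mielnik [7] obtained a one-parameter family of systems from the general solution of a Riccati equation. Rosu and Aceves de la Cruz [8] applied that idea to the thermodynamics of an oscillator and found solutions whose zero-point energy changes sign. Sarath and Vinodkumar [9], following earlier work cited in their paper, applied a related construction to BEC. They concluded that a nonzero value of its parameter $\beta$ makes the trapped gas collapse before absolute zero is reached. They also bounded $\beta$ using the experiment of Ref. [3], and called for experiments at the lowest temperatures. Their treatment is semiclassical and is restricted to an ideal gas in a harmonic trap. We know of no later work that sharpens it.

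Here we treat the problem with the exact spectrum and at fixed particle number. Section 2 gives a necessary and sufficient condition for the collapse, valid for any trap and any repulsive interaction. Section 3 shows that in the model of Ref. [9] condensation already fails at the critical temperature, and finds how small $\beta$ must be to prevent this. Section 4 returns to the experiment, and the last section collects our conclusions.

## 2. Generalized canonical partition function

Put $s=1/k_BT$, and let primes denote derivatives with respect to $s$. Consider a system with infinitely many levels $0\le E_0<E_1<\cdots$, degeneracies $\nu_j$, and a partition function $Z(s)=\sum_j\nu_je^{-sE_j}$ that is finite for all $s>0$. Write

$$U=\langle E\rangle=-Z'/Z,\qquad W^2=\langle E^2\rangle=Z''/Z,\qquad \sigma^2=W^2-U^2=-U'>0 .$$

The generalized partition function of Ref. [9] is

$$Z_g=Z\,(1-\beta I),\qquad I(s)=\int_0^s\frac{dr}{Z(r)^2}.\tag{1}$$

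For a harmonic trap with $\bar\omega=(\omega_x\omega_y\omega_z)^{1/3}$, the semiclassical function $Z=(s\hbar\bar\omega)^{-3}$ gives the expression used there,

$$Z_g=(s\hbar\bar\omega)^{-3}-\tfrac17\beta(\hbar\bar\omega)^3s^4 .\tag{2}$$

Differentiating (1) gives $Z_g''=W^2Z_g$. The generalized internal energy and heat capacity are therefore

$$U_g=U+\frac{\beta}{Z^2(1-\beta I)},\qquad C_g=k_Bs^2\,(W^2-U_g^2).\tag{3}$$

We call the system *stable* at $s$ if $Z_g>0$ and $C_g\ge0$. The partition function of any spectrum has both properties.

For $\beta>0$, stability means $1-\beta I>0$ and $U_g\le W$. For $\beta<0$ it means $U_g\ge-W$. By (3), these conditions are equivalent to

$$|\beta|\,G_\pm(s)\le1,\qquad G_\pm=\frac1{Z^2(W\mp U)}\pm I,\tag{4}$$

where the sign is that of $\beta$. Using $(Z^{-2})'=2UZ^{-2}$ and $U'=U^2-W^2$, we find

$$G_\pm'=\frac{-W'}{Z^2(W\mp U)^2}.\tag{5}$$

Since $E\ge0$, the Schwarz inequality gives $\langle E^3\rangle\ge W^4/U$. Hence

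$$-W'=\frac{\langle E^3\rangle-W^2U}{2W}\ge\frac{W\sigma^2}{2U}\ge\frac{\sigma^2}{2}>0,\tag{6}$$

and both $G_\pm$ are strictly increasing.

Both functions vanish as $s\to0$. For $G_-$ this holds because $I\to0$, $Z\to\infty$ and $W$ stays away from zero. For $G_+$, keep only the terms with $i=0$ in

$$Z^2\sigma^2=\sum_{i<j}\nu_i\nu_j(E_j-E_i)^2e^{-s(E_i+E_j)} .$$

This gives $Z^2\sigma^2\ge e^{-sE_0}Z\,(W-E_0)^2$, so that $Z^2(W-U)\ge Z^2\sigma^2/2W\to\infty$. Integrating (5) from zero now shows that $0<G_-<G_+$.

Next let $s\to\infty$. Then $G_+\ge I\to\infty$. If $E_0=0$, then $W\to0$ and $G_-'\ge-W'/4Z^2W^2$, so $G_-\to\infty$ as well. If $E_0>0$, then $W$ and $U$ tend to $E_0$, and

$$-2WW'\simeq\frac{\nu_1}{\nu_0}(E_1-E_0)^2(E_1+E_0)\,e^{-s(E_1-E_0)} .$$

In this case $G_-'$ is asymptotic to a positive constant times $e^{s(3E_0-E_1)}$. We have proved the following.

**Result 1.** *For each $\beta\ne0$ there is a single threshold $T_\beta\ge0$. The system is stable for $T\ge T_\beta$ and unstable for $T<T_\beta$, and a positive threshold is the unique solution of $|\beta|G_\pm=1$. The threshold is positive for every $\beta\neq0$ if and only if $E_0=0$ or $E_1\le3E_0$. Otherwise the system is stable at all temperatures exactly when $-1/G_-(\infty)\le\beta\le0$.*

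The condition $E_1\le3E_0$ holds for trapped gases. Let $H=\sum_{i=1}^N\mathbf p_i^2/2m+V$ describe $N$ bosons in $d$ dimensions. The potential energy $V\ge0$ contains the trap and the interactions, and hard walls and hard cores are allowed. We use the Payne-Pólya-Weinberger argument [10] in the form given by Harrell and Stubbe [11], with a trial function that preserves Bose symmetry.

Let $\psi$ be a ground state, $\Pi=\sum_ip_{ix}$ and $\varphi=e^{i\kappa\sum_ix_i/\hbar}\psi$. Then

$$(H-E_0)\varphi=e^{i\kappa\sum_ix_i/\hbar}\Big(\frac{\kappa\Pi}m+\frac{N\kappa^2}{2m}\Big)\psi .$$

Take the expectation of $(H-E_0)^2\ge(E_1-E_0)(H-E_0)$ in $\varphi$, add the inequalities for $\kappa$ and $-\kappa$, divide by $\kappa^2$ and let $\kappa\to0$. This gives

$$E_1-E_0\le\frac{2\langle\Pi^2\rangle}{Nm}\le\frac2m\sum_i\langle p_{ix}^2\rangle .$$

We sum over the $d$ directions and bound the kinetic energy by $E_0$, to obtain $E_1\le(1+4/d)E_0$. *For $d\geq2$, every trapped gas with $V\ge0$ thus has $T_\beta>0$ for every $\beta\ne0$.* One dimension is different: a particle in a box has $E_1=4E_0$, and is stable at all temperatures for small negative $\beta$.

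When $E_1>3E_0$, the generalized function can even be a true partition function. With $q=e^{-s\epsilon}$, take

$$Z=3q^{1/2}+\sum_{n\ge2}q^{n+1/2}=\frac{1-(1-q)^3}{q^{1/2}(1-q)},\qquad Z_1=\sum_{n\ge0}q^{n-1/2}.$$

The ratio $Z_1/Z=[1-(1-q)^3]^{-1}$ tends to $1$ as $s\to0$ and has derivative $3\epsilon/Z^2$. Hence $Z_1$ is exactly $Z_g$ for $\beta=-3\epsilon$. It describes an ordinary oscillator, although its energy is negative at low temperature. Negative $U_g$, which was taken as the sign of collapse in Ref. [9], is therefore not by itself an instability.

Condition (4) also applies to the semiclassical function (2), for which $U=3/s$ and $W=\sqrt{12}/s$. It gives

$$k_BT_\beta=\Big(\frac1{\sqrt{12}\mp3}\pm\frac17\Big)^{1/7}\big(|\beta|\hbar^6\bar\omega^6\big)^{1/7}.$$

The coefficient is $1.126$ for $\beta>0$ and $0.531$ for $\beta<0$. These replace the values $0.757$ and $0.789$ of Ref. [9].

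## 3. Bose-Einstein condensation in a trap

Let $Z$ now be the one-particle function of an arbitrary trap, with levels $0<\epsilon_0<\epsilon_1\le\cdots$. In Ref. [9], $Z$ is replaced by $Z_g$ in the formula $N_{exc}=\zeta(3)Z(s)$. That formula comes from the sum $\sum_kZ(ks)$ and the scaling $Z(ks)=k^{-3}Z(s)$. The second term of (2) scales as $k^4$, so the replacement has to be made before the sum is taken.

The canonical partition functions $Q_n$ of $n$ ideal bosons are generated by $\exp\sum_kZ(ks)z^k/k$ [6]. Accordingly we define, as a formal power series,

$$\sum_{n\ge0}Q_n^gz^n=\exp\sum_{k\ge1}\frac{z^k}kZ_g(ks).\tag{7}$$

Whenever $Z_g$ comes from a spectrum, this is the only possible definition. Introduce

$$\alpha=\frac\beta{2\epsilon_0},\qquad\eta=2s\epsilon_0,\qquad Y=ZI,\qquad A(r)=2\epsilon_0e^{-\epsilon_0r}Y(r),\qquad A_k=A(ks).$$

Then (7) factorizes:

$$\sum_nQ_n^gz^n=\Big(\sum_nQ_nz^n\Big)\sum_jc_j\,(ze^{\eta/2})^j,\qquad\sum_jc_jw^j=\exp\Big(-\alpha\sum_{k\geq1}\frac{A_k}kw^k\Big).\tag{8}$$

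The first factor describes the levels of the trap. As in Ref. [9], particles belonging to the additional factor are not counted as condensate. The probability that the lowest level holds at least $k$ of the $n$ particles is

$$P_n(k)=e^{-k\eta/2}\,Q_{n-k}/Q_n$$

in the ordinary gas, and the same expression $P^g_n(k)$ formed with $Q^g$ in the generalized gas. The condensate numbers are $N_0=\sum_{k\ge1}P_N(k)$ and $N_0^g=\sum_{k\ge1}P_N^g(k)$.

We need two preliminary facts. The first is the known inequality $Q_n^2\ge Q_{n-1}Q_{n+1}$ [12]. It says that $P_n(1)$ is nondecreasing in $n$, and so

$$P_n(k)\le P_N(k)\le P_N(1)^k\qquad(n\le N).\tag{9}$$

The second is that *$A$ increases from $0$ to $1$.* The function $\tilde Z(r)=e^{\epsilon_0r}Z(r)$ decreases to $1$, and

$$A(r)=2\epsilon_0\tilde Z(r)\int_0^re^{-2\epsilon_0(r-r')}\tilde Z(r')^{-2}\,dr' .$$

Bounding the integrand, and keeping only $r'\ge r/2$ for the lower bound, gives

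$$\frac{1-e^{-\epsilon_0r}}{\tilde Z(r/2)^2}\le A(r)\le\frac{1-e^{-2\epsilon_0r}}{\tilde Z(r)} .\tag{10}$$

Moreover $Y''=W^2Y>\epsilon_0^2Y$. Thus $Y$ is positive and convex with $Y(0)=0$, so $Y'(0)\ge0$. The function $e^{\epsilon_0r}(Y'-\epsilon_0Y)$ starts from a nonnegative value and has a positive derivative. Hence $Y'>\epsilon_0Y$, which is $A'>0$.

From (8) we obtain

$$\frac{Q_n^g}{Q_n}=1+\sum_{j=1}^nc_je^{j\eta}P_n(j),\qquad jc_j=-\alpha\Big(A_j+\sum_{k=1}^{j-1}A_kc_{j-k}\Big).\tag{11}$$

The effect of $\beta$ will be controlled by

$$R_n=\sum_{k=1}^n\frac{A_k}k\,e^{k\eta}P_n(k),$$

which is nondecreasing in $n$ by (9). Put $L=1+\ln N$, and let $b_j\ge|c_j|$ be the coefficients in (8) with $-\alpha$ replaced by $|\alpha|$. Since $A_k\le1$, we have $\sum_{j\le N}b_j\le e^{|\alpha|L}$. Since $A_k$ increases, the recursion in (11) then gives $jb_j\le|\alpha|A_je^{|\alpha|L}$ for $j\le N$. For either sign of $\beta$, therefore,

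$$\big|Q_n^g/Q_n-1\big|\le|\alpha|R_n\,e^{|\alpha|L}\qquad(n\le N).\tag{12}$$

We now consider the two signs separately.

*1. When $\beta>0$*

The $N$-particle gas exists only if $Q_N^g>0$ and all the probabilities $P_N^g(k)$ are nonnegative. This requires $Q_n^g\ge0$ for every $n\le N$. Lowering $\alpha$ multiplies (8) by a series with strictly positive coefficients. There is consequently a critical value $\alpha_c$. Below it all these $Q_n^g$ are positive, and above it at least one is negative.

Suppose that $\alpha L\le1$. Then

$$(1-\alpha L)\,\frac{\alpha A_j}j\le-c_j\le\frac{\alpha A_j}j\qquad(1\le j\le N).$$

This follows by induction from (11). If it holds for all smaller indices, the sum $\sum_{k<j}A_kc_{j-k}$ lies between $-\alpha LA_j$ and $0$. Inserting the result in (11), we get

$$1-\alpha R_n\le Q_n^g/Q_n\le1-\alpha(1-\alpha L)R_n .$$

Assume that $\delta=L/R_N\le1/4$. For $\alpha<1/R_N$ the left side is positive for every $n\le N$. For $\alpha=(1+4\delta)/R_N$ we have $\alpha L\le2\delta$. The right side at $n=N$ is then at most $1-(1+4\delta)(1-2\delta)\le0$. Hence

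$$\frac1{R_N}\le\alpha_c\le\frac1{R_N}\Big(1+\frac{4L}{R_N}\Big)\qquad\text{if }R_N\ge4L .\tag{13}$$

If $K$ is an integer with $1\le K\le N_0$, then $\sum_{k\ge K}P_N(k)\ge N_0-(K-1)\ge1$. It follows that

$$R_N\ge A_Ke^{K\eta}/N .\tag{14}$$

*2. When $\beta<0$*

All the weights are now positive. Since $c_j\ge|\alpha|A_j/j$, Eq. (11) gives

$$Q_N^g/Q_N\ge1+|\alpha|R_N .\tag{15}$$

Differentiating (7) with respect to $z$ gives $NQ_N^g=\sum_kZ_g(ks)Q^g_{N-k}$. We keep only the part of $Z_g$ that is proportional to $\beta$, and obtain

$$N\ge|\beta|\sum_{k=1}^NY(ks)\,\frac{Q^g_{N-k}}{Q^g_N}=|\alpha|\sum_{k=1}^NA_ke^{k\eta}P_N^g(k).\tag{16}$$

For an integer $K$ with $1\le K\le N_0^g$, the argument that led to (14) now gives

$$|\alpha|\le Ne^{-K\eta}/A_K .\tag{17}$$

Equations (13), (14) and (17) combine into one bound.

**Result 2.** *Consider any trap, particle number and temperature, and let $K\geq1$ be an integer with $A_Ke^{K\eta}\ge4NL$. Suppose either that $\beta>0$, the generalized gas exists and $N_0\ge K$, or that $\beta<0$ and $N_0^g\ge K$. Then*

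$$|\beta|\le\frac{4\epsilon_0N}{A_K}\exp\Big(-\frac{2\epsilon_0K}{k_BT}\Big).\tag{18}$$

*3. The 3D harmonic potential*

Here $\epsilon_0=\hbar(\omega_x+\omega_y+\omega_z)/2$ and $\tilde Z(r)=\prod_i(1-e^{-r\hbar\omega_i})^{-1}$. We keep the trap fixed and let $N\to\infty$ at fixed $t=T/T_c$, where $k_BT_c=\hbar\bar\omega(N/\zeta(3))^{1/3}$. Then $\eta$ is of order $N^{-1/3}$.

We use a standard representation of the ordinary canonical gas [13]. Let $X$ be a sum of independent geometric variables with means $(e^{s(\epsilon_j-\epsilon_0)}-1)^{-1}$, $j\ge1$. For $n$ particles, the occupation $n_0$ of the lowest level is distributed as $n-X$ conditioned on $X\le n$. Since $\tilde Z(r)-1\le\text{const}\cdot r^{-3}$, dominated convergence gives

$$\langle X\rangle=\sum_k[\tilde Z(ks)-1]\simeq Nt^3,\qquad\operatorname{Var}X=\sum_kk[\tilde Z(ks)-1]=O(N).$$

Let $n/N\to y$ with $t^3<y\le1$. Chebyshev's inequality gives $\Pr(X\le n)\to1$. The conditioning lowers the mean of $X$, so (14) for $n$ particles holds with $K=\lfloor n-\langle X\rangle\rfloor$. Also $A_K\to1$ by (10).

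In the other direction, $e^{k\eta}P_n(k)\le\langle e^{\eta n_0}\rangle$, so that $R_n\le Le^{\eta n}\langle e^{-\eta X}\rangle/\Pr(X\le n)$. Here

$$\ln\langle e^{-\eta X}\rangle=-\sum_k\frac{1-e^{-k\eta}}k[\tilde Z(ks)-1]\le-\eta\langle X\rangle+\frac{\eta^2}2\operatorname{Var}X .$$

The last term is $O(N^{1/3})$, while $\eta N$ is of order $N^{2/3}$. The two bounds therefore agree to leading order:

$$\ln R_n=\eta N\,[\,y-t^3+o(1)\,].\tag{19}$$

Take $t<1$, and allow $\beta$ to depend on $N$ with $-\ln|\alpha|/\eta N\to\lambda\ge0$. A fixed $\beta$ corresponds to $\lambda=0$.

If $\lambda>1-t^3$, then (12) and (19) give $Q_n^g/Q_n\to1$ uniformly in $n\le N$. Hence $N_0^g/N_0\to1$.

If $\lambda<1-t^3$ and $\beta>0$, then $\alpha>\alpha_c$ for large $N$ by (13).

If $0<\lambda<1-t^3$ and $\beta<0$, then (12) and (15) give

$$P_N^g(k)\le\frac{1+|\alpha|R_{N-k}\,e^{|\alpha|L}}{1+|\alpha|R_N}.$$

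By (19), this tends to zero for $k=\lceil vN\rceil$ with any small $v>0$. Hence $N_0^g/N\to0$. For $\lambda=0$ the same conclusion follows from (17). For fixed $\beta<0$ we may take $K=\lfloor N_0^g\rfloor$ in (17). Since $A_K\ge A(1/2\epsilon_0)$ whenever $K\ge1/\eta$, we get $N_0^g=O(N^{1/3}\ln N)$.

It remains to consider $t>1$. Choose $z<1$ with $t^3\mathrm g_3(z)>\zeta(3)$, where $\mathrm g_3(z)=\sum_kz^k/k^3$. The distribution $\pi(n)\propto z^ne^{n\eta/2}Q_n$ is log-concave. Its variance is $O(N)$, and its mean exceeds $(1+v)N$ for some $v>0$.

If $P_N(1)\ge z$, then $\pi(N)\le\pi(N-1)$, and $\pi$ is nonincreasing beyond $N$. The integers within $vN/4$ of the mean carry a probability tending to one. The adjacent block of equally many integers on their left would carry at least as much, which is impossible. Thus $P_N(1)<z$ for large $N$, and $\rho=e^\eta P_N(1)$ stays below a constant smaller than one.

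Equation (10) gives $A_k\le2\epsilon_0(\hbar\bar\omega)^3(ks)^4$. For fixed $\beta$, Eqs. (9) and (11) then yield

$$\big|Q_n^g/Q_n-1\big|\le\exp\Big(|\alpha|\sum_k\frac{A_k}k\rho^k\Big)-1=O(N^{-4/3})\qquad(n\le N).$$

**Result 3.** *In a 3D harmonic trap, a fixed $\beta\ne0$ has a vanishing effect on the partition functions for $T/T_c>1$ as $N\to\infty$. For every fixed $T/T_c<1$ it eliminates the condensate: for $\beta>0$ the gas does not exist, and for $\beta<0$ the lowest level holds only $O(N^{1/3}\ln N)$ particles. For either sign, the boundary between this behaviour and ordinary condensation lies at*

$$|\beta|=2\epsilon_0\exp\Big\{-\frac{2\epsilon_0N}{k_BT}\Big[1-\Big(\frac T{T_c}\Big)^3+o(1)\Big]\Big\}.\tag{20}$$

*4. Energies counted from the lowest level*

Definition (1) depends on the zero of energy. So far we have placed it at the bottom of the trap, which is the origin of the semiclassical density of states in Ref. [9]. The loss of the condensate persists if we put $\epsilon_0=0$ instead.

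In that case $Y$ is increasing, $Y(r)\le r$, and $Y(r)/r\to1$ as $r\to\infty$. Expanding (7) in powers of $\beta$ gives

$$\frac{Q_n^g}{Q_n}=\sum_{m\ge0}\frac{(-\beta)^m}{m!}\sum_{k_1,\dots,k_m\ge1}P_n(k_1+\dots+k_m)\prod_{i=1}^m\frac{Y(k_is)}{k_i}.$$

Take $t<1$, $\beta=\kappa/sN$ and $n/N\to y\le1$, and put $y_0=\max(y-t^3,0)$. By Chebyshev's inequality and (9), $P_n(\lceil vN\rceil)$ tends to $1$ for $v<y_0$ and to $0$ for $v>y_0$. The $m$th term is bounded by $|\kappa|^m/m!$ and tends to $(-\kappa y_0)^m/(m!)^2$. Hence $Q^g_n/Q_n\to J_0(2\sqrt{\kappa y_0})$, where $J_0$ is the Bessel function. If $j_0$ is its first zero, the gas ceases to exist above

$$\beta_c\simeq\frac{j_0^2}4\,\frac{k_BT}{N_0}\approx1.45\,\frac{k_BT}{N_0},\tag{21}$$

which tends to zero as $N^{-2/3}$.

For fixed $\beta<0$, the first inequality in (16) gives $N\ge|\beta|Y(Ks)(N_0^g-K)$. The choice $K=\lceil N_0^g/2\rceil$ shows that $N_0^g=O(N^{2/3})$.

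*5. Generalizing the $N$-particle function*

One may also apply (1) to the partition function of the whole gas. This defines a different model, in which interactions can be included. Let $Z$ now describe $N$ bosons in the harmonic trap, with energies counted from its bottom. The pair potential is any nonnegative function of the relative position and may depend on $N$. Result 1 gives a positive threshold $T_\beta$, which we now locate.

For $0<2h<s$ we have

$$\frac{h^2\,[U(s-h)-U(s)]}{8\,Z(s-2h)^2}\le G_\pm(s)\le\frac1{Z(s+h)^2}\left[s+h+\frac{2\sqrt{Z(s-h)/Z(s)}}{U(s)-U(s+h)}\right].\tag{22}$$

Both bounds use $h^2Z''(r)\le Z(r-h)$, which follows from $(hE)^2e^{-hE}\le1$. For the lower bound, Eqs. (5) and (6) give $G_-'\ge\sigma^2/8ZZ''$, and we integrate over $[s-h,s]$. For the upper bound, choose $r\in[s,s+h]$ with $h\sigma^2(r)=U(s)-U(s+h)$, and use

$$G_\pm(s)\le G_+(r)=I(r)+\frac{W(r)+U(r)}{Z(r)^2\sigma^2(r)},\qquad U(r)\le W(r)\le W(s).$$

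Set $\theta=N^{-1/4}/\hbar\bar\omega$, $s=\theta\tau$ and $h=\theta\delta$, with $\tau$ and $\delta$ fixed. In a harmonic trap the centre of mass separates [14], so

$$\sigma^2\ge\sum_i\frac{(\hbar\omega_i/2)^2}{\sinh^2(s\hbar\omega_i/2)}\simeq\frac3{s^2}.$$

Both energy differences in (22) are therefore at least a positive constant times $1/\theta$. For the ideal gas,

$$\ln Q_N=-sN\epsilon_0+\sum_k\frac{\tilde Z(ks)-1}k+\ln\Pr(X\le N).$$

Since $\langle X\rangle=O(N^{3/4})$ at these temperatures, we obtain

$$N^{-3/4}\ln Q_N\to\phi(\tau)=\frac{\zeta(4)}{\tau^3}-\frac{\epsilon_0\tau}{\hbar\bar\omega}.\tag{23}$$

Repulsion raises every level, so $Z\le Q_N$. If $\phi(\tau)<0$, the lower bound in (22) with small $\delta$ therefore tends to infinity. For the ideal gas with $\phi(\tau)>0$, the upper bound gives

$$\limsup N^{-3/4}\ln G_\pm\le-2\phi(\tau+\delta)+\tfrac12[\phi(\tau-\delta)-\phi(\tau)],$$

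which is negative for small $\delta$. By (4), the threshold of the ideal gas converges to the zero of $\phi$.

The same argument covers the Gross-Pitaevskii (GP) regime in an isotropic trap. There the pair potential is $N^2v(N\mathbf x)$ in oscillator units, with $v\ge0$ radial, measurable and integrable outside a ball. Deuchert, Seiringer and Yngvason [15, Theorem 1.1 and Remark 1] proved that the free energy exceeds the ideal one by the GP energy of $N_0$ particles, counted from their zero-point energy. The error is $o(N\hbar\omega)$, uniformly for bounded $T/T_c$. Here $N_0/N\to1$. Thus (23) holds for $Z$ with $\epsilon_0$ replaced by the GP energy per particle $\epsilon_{GP}$, counted from the bottom of the trap.

**Result 4.** *Fix $\beta\ne0$ in the generalized $N$-particle function, and put*

$$k_BT_*=\big[N\epsilon_0(\hbar\bar\omega)^3/\zeta(4)\big]^{1/4}.\tag{24}$$

*For every repulsive pair interaction, $\liminf_{N\to\infty}T_\beta/T_*\ge1$. For the ideal gas, $T_\beta/T_*\to1$. In the GP regime the same limit holds with $\epsilon_0$ replaced by $\epsilon_{GP}$.*

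## 4. Analysis with the experimental result

We consider the sodium experiment of Mewes *et al.* [3], with the parameters adopted in Ref. [9]. The trap frequencies are $2\pi\times(18,320,320)$ Hz, and the transition occurs at $2\,\mu$K with $1.5\times10^7$ atoms. Further cooling produced condensates of $5\times10^6$ atoms [3].

Like Ref. [9], we describe the cloud by the ideal-gas model. We require the generalized gas to exist, and to hold such a condensate, under conditions in which the ordinary gas does so.

The zero-point energy is $\epsilon_0=2.18\times10^{-31}$ J. For $T\le2\,\mu$K and $K=5\times10^6$ we have $K\eta>7.88\times10^4$, and (10) gives $A_K>0.99$. The hypothesis on $K$ in Result 2 is amply satisfied. With $N\le1.5\times10^7$, the prefactor in (18) is below $2\times10^{-23}$ J. For either sign of $\beta$, therefore,

$$|\beta|<10^{-34000}\ \text{J}.\tag{25}$$

The estimate in Ref. [9] was $|\beta|\lesssim10^{-13}$ J. It rested on a shift of the transition temperature, which is hard to separate from finite-size and interaction effects. Bound (25) needs only the size of the condensate and an upper limit on its temperature.

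The exponent in (25) belongs to the ideal-gas model with energies counted from the bottom of the trap. If they are counted from the lowest level, the asymptotic formula (21) gives $\beta\lesssim10^{-35}$ J for positive $\beta$. This is still about twenty-two orders of magnitude below the earlier estimate.

For the generalized $N$-particle function, Eq. (24) gives $T_*/T_c\approx1.15\,N^{-1/12}$ in an isotropic trap. For $N=10^6$ this leading-order value is about $0.36$, and repulsion cannot lower it. This version of the theory, too, can be tested well away from absolute zero.

## Conclusions

We have determined exactly when the generalized canonical partition function of a discrete nonnegative spectrum is stable. There is one threshold temperature, and it is positive for every $\beta\ne0$ precisely when $E_0=0$ or $E_1\le3E_0$. This proves the collapse proposed in Ref. [9], in the sense of a loss of thermodynamic stability, for all trapped repulsive gases in two or more dimensions. It also identifies the exceptions.

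For the ideal Bose gas built from the generalized one-particle function, the failure occurs much earlier than was proposed. In the large-$N$ limit, a fixed $\beta$ removes the condensate at all $T/T_c<1$. Ordinary condensation survives only below the exponentially small value (20). Within this model, existing condensates give the bound (25), and no approach to absolute zero is needed.

Results 2 and 3 concern non-interacting particles, while Results 1 and 4 include interactions. We have not treated a zero of energy placed above the ground level.
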